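\documentclass[12pt,preprint]{aastex}
\usepackage{amsmath}
\newcommand{\ii}{\mathrm{i}}
\shorttitle{Aberration, navigation and parallax}

\begin{document}

\title{Stellar aberration and spacecraft navigation:\\ the attainable accuracy of parallaxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper takes up the analysis by Turyshev (2002) of the parallax errors caused by imperfect navigation of the Space Interferometry Mission (SIM). We treat position and velocity errors together, in the first-order astrometric model. We prove that a velocity correction alone has exactly the seven degenerate modes found by Butkevich \& Klioner (2008), a count they checked numerically. The mode that mimics the parallax zero point ceases to be degenerate once the accompanying position correction is kept. On an eccentric Keplerian orbit, four stars in general position determine their absolute parallaxes with no knowledge of orbit or attitude, and three do not. For any orbit, schedule and navigation covariance we derive the least attainable parallax variance, and we bound its departure from a common zero-point error. We obtain this error in closed form for circular orbits and, without navigation, for long missions on elliptic ones. With the SIM tolerances it is $2.7~\mu$as at every distance, against the earlier estimate of $0.1~\mu$as at 1~pc.
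\end{abstract}

\section{Introduction}

SIM was designed to measure parallaxes to $4~\mu$as. For a circular orbit of radius $r$ and a polar star at distance ${\cal D}$, \citet{T02} estimated the effect of radial and longitudinal navigation errors as
\begin{equation}
\sigma_\pi^2=(\sigma_r^2+r^2\sigma_\lambda^2)/{\cal D}^2 .
\label{eq:old}
\end{equation}
Tolerances of 20~km and 4~mm/s then gave about $0.1\,({\rm pc}/{\cal D})~\mu$as, and the general case was left to numerical work. Only the parallactic displacement was varied in that calculation. A position error that changes with time is also a velocity error, and so it changes the aberration (see \citealt{K03} for the full relativistic model).

The closest later work is that of \citet{BK08}, who varied the velocity alone. They showed that seven modes of a velocity correction cannot be fitted from astrometry, and that one of them is equivalent to a shift of all parallaxes. They removed these modes by constraints, which the ephemeris must justify. They checked numerically that there are no other modes, and remarked that this could hardly be proved analytically. (We have not seen the internal Gaia notes that they cite.) Methods of navigating by aberration and parallax \citep{C19,BJ21} assume a known star catalog. Here we ask what can be learned when neither the catalog nor the trajectory is known, and what accuracy a given amount of tracking permits.

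Lengths are in au, so the parallax of star $i$ is $\varpi_i=1/{\cal D}_i$. Let $\vec s_i$ be its nominal direction, $P_i$ the projector orthogonal to $\vec s_i$, and $\vec r(t)$ the barycentric position of the spacecraft for $0\le t\le T$. To first order in the small angles, the star is displaced by
\begin{equation}
\vec d_i(t)=P_i\Big[\vec a_i+\vec\mu_i t-\varpi_i\vec r+\frac{\dot{\vec r}}{c}\Big]+\vec\omega(t)\times\vec s_i .
\label{eq:model}
\end{equation}
Here $\vec a_i$ and $\vec\mu_i$ are the position offset and proper motion, and $\vec\omega(t)$ is an arbitrary attitude error. No parallax is assumed known in advance. We write $f\simeq g$ when $f-g$ is an affine function of time.

Now let $\vec x(t)$ be the error of the ephemeris and $q_i$ the correction to $\varpi_i$. Using $\vec a_i,\vec\mu_i,\vec\omega$ also for their own corrections, the variation of Eq.~(\ref{eq:model}) is
\begin{equation}
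\vec y_i=P_i\Big[\vec a_i+\vec\mu_i t-q_i\vec r+\frac{\dot{\vec x}}{c}\Big]+\vec\omega\times\vec s_i+(K\vec x)_i,
\qquad (K\vec x)_i=-\varpi_iP_i\vec x .
\label{eq:lin}
\end{equation}
Equation~(\ref{eq:old}) accounts only for $K\vec x$, while \citet{BK08} kept only $\dot{\vec x}/c$. We keep both.

\section{Degeneracies of the problem}

In this section both coordinates of each star are recorded without noise on $[0,T]$, and trajectories are continuously differentiable. The symbol $\ell$ denotes any linear functional of time that annihilates affine functions, such as a second divided difference. Thus $f\simeq0$ exactly when $\ell f=0$ for all $\ell$.

\subsection{Velocity correction alone}

Call a set of displacements \emph{conformal} if it has the form $P_i\vec U+\vec W\times\vec s_i$. Choose a reference plane $(\vec e_x,\vec e_y)$, with longitude $\alpha$ and latitude $\delta$, and use the stereographic coordinate $\zeta=e^{\ii\alpha}\tan(\pi/4-\delta/2)$. For $\vec m$ in the plane, put $m=m_x+\ii m_y$. Differentiating $\zeta=(s_x+\ii s_y)/(1+s_z)$ gives
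\begin{equation}
P\vec m:\quad d\zeta=\tfrac12(m-\bar m\zeta^2),\qquad\qquad P\vec e_z:\quad d\zeta=-\zeta .
\label{eq:fields}
\end{equation}
The field $\vec W\times\vec s$ is $P\vec W$ turned through a right angle. Hence the pairs $(\vec U,\vec W)$ correspond one to one to complex quadratic polynomials in $\zeta$. This is the infinitesimal form of the conformal nature of aberration \citep{P59}. In particular, three distinct directions determine $\vec U$ and $\vec W$.

Call four distinct finite points $\zeta_1,\dots,\zeta_4$, with sum $Z$, a \emph{regular quadruple} if
\begin{equation}
\text{the four numbers }\ \zeta_i(\zeta_i-Z)\ \text{ do not lie on a straight line.}
\label{eq:reg}
\end{equation}
Failure of this condition is an algebraic condition, and it does not occur for $0,\,1,\,\ii,\,-1-\ii$. So almost every quadruple is regular.

Suppose that the catalog contains a regular quadruple, and that $k_i$ are real numbers for which $k_iP_i\vec m$ is conformal for every $\vec m$ in the plane. Taking $m=1$ and $m=\ii$ in Eq.~(\ref{eq:fields}), we see that both $k_i$ and $k_i\zeta_i^2$ are values of quadratics on the quadruple. Write $k_i=c_0+c_1\zeta_i+c_2\zeta_i^2$. On the four points $\zeta^4-Z\zeta^3$ equals a quadratic, so the condition on $k_i\zeta_i^2$ gives $c_1+c_2Z=0$. Therefore
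\[
k_i=c_0+c_2\,\zeta_i(\zeta_i-Z).
\]
Since the $k_i$ are real, (\ref{eq:reg}) forces $c_2=0$. The conformal field then agrees with $c_0P\vec m$ at four points, hence everywhere. Any further star has $(k_i-c_0)P_i\vec m=0$ for all $\vec m$ in the plane, so $k_i=c_0$. We have shown that
\begin{equation}
k_iP_i\vec m\ \text{ is conformal for all $\vec m$ in the plane}\quad\Longrightarrow\quad\text{all $k_i$ are equal.}
\label{eq:lemma}
\end{equation}

Now drop $K$ from Eq.~(\ref{eq:lin}), put $\vec u=\dot{\vec x}/c$, and suppose $\vec y_i=0$. Applying $\ell$ gives
\[
q_iP_i\,\ell\vec r=P_i\,\ell\vec u+\ell\vec\omega\times\vec s_i .
\]
The vectors $\ell\vec r$ form a linear space. It contains a plane unless the acceleration stays on a fixed line, and we take that plane as the reference. By (\ref{eq:lemma}), all $q_i$ equal one number $\kappa$. It follows that $\ell(\vec u-\kappa\vec r)=0$ and $\ell\vec\omega=0$ for all $\ell$.

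\medskip\noindent{\bf Result 1.} {\it If the acceleration does not stay on a fixed line and the catalog contains a regular quadruple, the only undetectable velocity corrections are $\vec u=\vec u_0+\vec u_1t+\kappa\vec r$, with all $q_i=\kappa$. Apart from the orientation and spin of the frame, there are exactly seven degenerate modes.}
\medskip

This also holds for almost all discrete schedules. Let $\vec r$ be analytic, and expand $\vec u$ and $\vec\omega$ in a finite analytic basis, so that there are $N_0$ unknowns in all. At most $N_0$ suitably chosen one-dimensional measurements attain the rank of the full record. The corresponding minor is analytic in the epochs and position angles. Hence almost every schedule with $N_0$ measurements per star attains that rank.

\subsection{Eccentric orbit and four stars}
\label{sec:four}

We return to the full Eq.~(\ref{eq:model}). Let $\vec r$ be a Keplerian ellipse in the reference plane, with semimajor axis $a$, mean motion $n$ and eccentricity $0<e<1$. Assume that the catalog contains a regular quadruple.

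We first show that $\ddot r_x$ and $\ddot r_y$ obey no linear differential relation with constant coefficients. Let $E$ be the eccentric anomaly, $\tau=e^{\ii E}$, $\psi=r_x+\ii r_y$, and $\tau_\mp=e/(1\pm\sqrt{1-e^2})$. Up to nonzero constant factors,
\[
\psi\propto\frac{(\tau-\tau_-)^2}{\tau},\qquad
\bar\psi\propto\frac{(\tau-\tau_+)^2}{\tau},\qquad
r\propto\frac{(\tau-\tau_-)(\tau-\tau_+)}{\tau},\qquad
\frac{d}{dt}\propto\frac{\tau}{r}\frac{d}{d\tau}.
\]
So $\ddot\psi=-n^2a^3\psi/r^3$ has poles of orders $(1,3)$ at $(\tau_-,\tau_+)$, while $\ddot{\bar\psi}$ has poles of orders $(3,1)$. Each time derivative raises both orders by exactly two.

Suppose that $p_1(d/dt)\ddot\psi+p_2(d/dt)\ddot{\bar\psi}=0$ on an interval, with polynomials $p_1,p_2$. This is then an identity of rational functions of $\tau$. If just one polynomial is nonzero, its poles cannot cancel. If both are nonzero, cancellation at $\tau_-$ needs $\deg p_1=\deg p_2+1$, and cancellation at $\tau_+$ needs $\deg p_2=\deg p_1+1$. Hence $p_1=p_2=0$.

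Next, let a second solution $(\varpi_i',\vec r\,',\dots)$ give the same data. We do not assume that $\vec r\,'$ is Keplerian. To eliminate the attitude, we regard displacements modulo the fields $\vec W\times\vec s_i$. Let $\mathsf C(k)$ be the matrix that sends $\vec m$ to the class of $(k_iP_i\vec m)$. Put $\mathsf B=\mathsf C(1)$ and $\mathsf C'=\mathsf C(\varpi')$. The matrix $\mathsf B$ is injective, because three directions determine $\vec U$. With $\vec x=\vec r\,'-\vec r$ and $k_i=\varpi_i'-\varpi_i$, equality of the data means
\begin{equation}
\mathsf B\,\dot{\vec x}/c-\mathsf C'\vec x\simeq\mathsf C(k)\,\vec r .
\label{eq:ode}
\end{equation}

Let $L(z)$ be any polynomial row vector with $L(z)(z\mathsf B-\mathsf C')=0$. Apply $L(c^{-1}d/dt)\,d^2/dt^2$ to Eq.~(\ref{eq:ode}), in the sense of distributions. This gives $L(c^{-1}d/dt)\,\mathsf C(k)\,\ddot{\vec r}=0$. By the independence just proved, $L(z)\mathsf C(k)\vec m=0$ for every $\vec m$ in the plane. Since this holds for all $L$, linear algebra over the rational functions gives a rational $\vec\xi(z)$ with
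\[
(z\mathsf B-\mathsf C')\,\vec\xi(z)=\mathsf C(k)\,\vec m .
\]
As $\mathsf B$ is injective, the expansion at infinity starts as $\vec\xi=\vec\xi_1/z+\vec\xi_2/z^2+\cdots$. The first two orders are
\begin{equation}
\mathsf B\vec\xi_1=\mathsf C(k)\vec m,\qquad\qquad \mathsf B\vec\xi_2=\mathsf C'\vec\xi_1 .
\end{equation}
By (\ref{eq:lemma}), the first equation makes all $k_i$ equal to some $\kappa$, and then $\vec\xi_1=\kappa\vec m$. The second now says that $\kappa\varpi_i'P_i\vec m$ is conformal for every $\vec m$ in the plane. By (\ref{eq:lemma}) again, either $\kappa=0$ or all $\varpi_i'$ are equal. In the latter case all $\varpi_i$ are equal too.

Conversely, if all $\varpi_i$ are equal, Eq.~(\ref{eq:ode}) is solved for any $\kappa$ by integrating $\dot{\vec x}/c-\varpi'\vec x=\kappa\vec r$. If there are only three stars, in distinct directions, then $\mathsf B$ is an invertible $3\times3$ matrix. In that case Eq.~(\ref{eq:ode}) can be integrated for any $\varpi_i'$ whatever.

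\medskip\noindent{\bf Result 2.} {\it Let the true orbit be a Keplerian ellipse with $0<e<1$, and let the catalog contain a regular quadruple. With the trajectory and attitude completely unknown, the data determine all the absolute parallaxes if and only if the stars are not all at the same distance. Three stars in distinct directions never suffice.}

\subsection{Arbitrary trajectory and twelve stars}

For other motions, including the circular one, we use more stars. Consider twelve functions of a star: the nine spherical harmonics of $\vec s$ of degree at most two, and the three components of $\varpi\vec s$. We assume that they are linearly independent on the catalog. They are analytic and independent as functions of $(\vec s,\varpi)$, so this holds for almost every catalog of twelve or more stars.

Take two solutions with the same data. Put $\vec A=\ell\vec r$, $\vec B=\ell\vec r\,'$, $\vec U=\ell(\dot{\vec r}-\dot{\vec r}\,')/c$ and $\vec W=\ell(\vec\omega-\vec\omega')$. Then
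\begin{equation}
P_i(\vec U-\varpi_i\vec A+\varpi_i'\vec B)+\vec W\times\vec s_i=0 .
\label{eq:two}
\end{equation}
We eliminate $\varpi_i'$ by the device used for ambiguous motion fields in computer vision \citep{LP80,H87}. The scalar product with $\vec s_i\times\vec B$ is
\[
\vec s_i\cdot(\vec B\times\vec U)-\varpi_i\,\vec s_i\cdot(\vec B\times\vec A)+(\vec W\cdot\vec s_i)(\vec B\cdot\vec s_i)-\vec W\cdot\vec B=0 .
\]
By independence, $\vec B\times\vec A=\vec B\times\vec U=0$, and $(\vec W\cdot\vec s)(\vec B\cdot\vec s)=\vec W\cdot\vec B$ for all unit $\vec s$.

If $\vec B=0$, we may multiply Eq.~(\ref{eq:two}) by $\vec s_i\times\vec B_0$ with any $\vec B_0$, and the same argument gives $\vec A=\vec U=0$. If $\vec B\ne0$, taking $\vec s\perp\vec B$ gives $\vec W\cdot\vec B=0$, and then $\vec W=0$. Moreover $\vec A=\gamma\vec B$ and $\vec U=\upsilon\vec B$ for some numbers $\gamma,\upsilon$, and Eq.~(\ref{eq:two}) becomes
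\begin{equation}
\varpi_i'=\gamma\varpi_i-\upsilon\qquad\text{whenever } P_i\vec B\neq0 .
\label{eq:aff}
\end{equation}

The numbers $\gamma,\upsilon$ do not depend on $\ell$. To see this, take two nonzero vectors $\vec B_1,\vec B_2$ and a unit vector $\vec b$ orthogonal to both. If all stars with $\vec s_i\cdot\vec b\ne0$ had one parallax $\varpi_0$, then $(\varpi-\varpi_0)\,\vec s\cdot\vec b$ would vanish on the catalog, contrary to independence. So Eq.~(\ref{eq:aff}) holds for both vectors at two different values of $\varpi_i$, which fixes $\gamma$ and $\upsilon$.

If $\vec r$ is not affine, we conclude that $\gamma\neq0$ and
\[
\vec r\simeq\gamma\vec r\,',\qquad\qquad(\gamma-1)\,\dot{\vec r}\,'/c\simeq\upsilon\vec r\,' .
\]
For $\gamma=1$ this forces $\upsilon=0$. For $\gamma\ne1$ it forces $\ddot{\vec r}=\vec C e^{pt}$, with $p=\upsilon c/(\gamma-1)$. Conversely, for such a motion $\dot{\vec r}\simeq p\vec r$, so $\vec r\,'=\vec r/\gamma$ and $\varpi_i'=\gamma\varpi_i-(\gamma-1)p/c$ reproduce the data.

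\medskip\noindent{\bf Result 3.} {\it For such a catalog, the data determine the trajectory up to a uniform motion, and the parallax of every star with $P_i\vec r\not\simeq0$. The only exceptions are the trajectories with $\ddot{\vec r}=\vec Ce^{pt}$ for constant $\vec C$ and $p$. In particular, no circular or elliptic orbit is an exception.}

\section{Covariance matrix of the parallaxes}

\subsection{General expression}

We now allow any schedule of measurements, one- or two-dimensional, with Gaussian errors. Let $\|y\|^2$ be the $\chi^2$ of a signal~(\ref{eq:lin}). The ephemeris error ranges over a linear space ${\cal V}$. Tracking data and force models contribute a quadratic form ${\cal N}(x)\geq0$, the inverse covariance of the ephemeris. The case ${\cal N}=0$ means no navigation. By the Gauss--Markov theorem, the least variance of an unbiased estimate of $q_j$ is the supremum of $q_j^2/[\|y\|^2+{\cal N}(x)]$ over all the unknowns. This is also the Cram\'er--Rao bound.

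Let $\Pi$ be the orthogonal projector that removes all signals with $x=0$. Let $f_j(y)$ be the parallax correction returned by the ordinary least-squares fit, which assumes $x=0$. The norm $\sigma_j$ of $f_j$, assumed finite, is the parallax error under perfect navigation.

Put $Hx=P\dot x/c+Kx$, where $P$ stands for the collection of the $P_i$. Then $q_j=f_j(y)-f_j(Hx)$ and $\Pi y=\Pi Hx$, while $(1-\Pi)y$ can be varied independently of $x$. This gives the usual separation of nuisance parameters:
\begin{equation}
{\rm var}\,q_j=\sigma_j^2+\nu_j^2,\qquad
\nu_j=\sup_x\frac{|f_j(Hx)|}{I(x)},\qquad
I(x)^2=\|\Pi Hx\|^2+{\cal N}(x).
\label{eq:exact}
\end{equation}
The quantity $\nu_j$ is the cost of imperfect navigation for the best possible reduction of the data.

\subsection{Reduction to a zero point}

Let $\vec R=\int\vec r\,dt$, and assume that ${\cal V}$ contains the ten-dimensional space ${\cal X}$ of functions
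\begin{equation}
\vec X=\kappa\,c\vec R+\text{(a quadratic in $t$)} .
\label{eq:X}
\end{equation}
These are the position errors whose velocities are the modes of Result~1. With $Dx=\Pi P\dot x/c$, we have $DX=0$ and $f_j(P\dot X/c)=-\kappa$.

Write $x=X+w$, where $w$ lies in a complement of ${\cal X}$ orthogonal to it with respect to ${\cal N}$. Then ${\cal N}(x)={\cal N}(X)+{\cal N}(w)$. Define
\begin{equation}
\frac1{\sigma_0^2}=\min_{X:\ \kappa=1}\big[{\cal N}(X)+{\cal A}(X)\big],\qquad
{\cal A}(X)=\inf_w\big[\|Dw+\Pi KX\|^2+{\cal N}(w)\big].
\label{eq:s0}
\end{equation}
The two terms are the information from tracking and from the sky. Let $Q$ be the orthogonal projector that removes all signals of the stellar parameters, the attitude and the velocity. Then $\|QKX\|^2\le{\cal A}(X)\le\|\Pi KX\|^2$, with equality on the left when ${\cal N}=0$.

To compare $\nu_j$ with $\sigma_0$, put $b(X)^2=\|QKX\|^2+{\cal N}(X)$. Let $\epsilon$, $\Lambda$ and $h_j$ be constants such that
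\begin{equation}
\|\Pi Kw\|\le\epsilon\|Dw\|,\qquad
\|\Pi KX\|\le\Lambda\,b(X),\qquad
|f_j(Hx)+\kappa|\le h_j\big[\|Dw\|+b(X)\big].
\label{eq:const}
\end{equation}
They are finite if $D$ is bounded below on the complement and $b(X)$ vanishes only for affine $X$. (An affine $X$ is absorbed by the positions and proper motions.) Put $\eta=\epsilon(1+\Lambda)$ and
\[
J^2=\|Dw+\Pi KX\|^2+{\cal N}(X)+{\cal N}(w),
\]
so that $\sigma_0=\sup|\kappa|/J$.

Since $QD=0$, we have $b(X)\le J$. It follows that $\|Dw\|\le J+\Lambda b(X)\le(1+\Lambda)J$. The triangle inequality and (\ref{eq:const}) then give
\[
|I-J|\le\|\Pi Kw\|\le\eta J,\qquad\qquad|f_j(Hx)+\kappa|\le(2+\Lambda)h_jJ .
\]
We insert these two inequalities in Eq.~(\ref{eq:exact}).

\medskip\noindent{\bf Result 4.} {\it For any orbit, schedule and navigation covariance, the least parallax variance is given by Eq.~(\ref{eq:exact}). If $\eta<1$, then
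\begin{equation}
\frac{\sigma_0-(2+\Lambda)h_j}{1+\eta}\ \le\ \nu_j\ \le\ \frac{\sigma_0+(2+\Lambda)h_j}{1-\eta}.
\label{eq:main}
\end{equation}
The corresponding error of a difference $q_j-q_k$ is at most $(2+\Lambda)(h_j+h_k)/(1-\eta)$.}
\medskip

The bounds meet when the parallaxes are small compared with the aberration and the navigation is loose enough to matter. Precisely, multiply $K$ by $\theta$ and ${\cal N}$ by $\theta^2$, and let $\theta\to0$. Then $\eta\propto\theta$, $\Lambda$ is unchanged, and $h_j$ stays bounded. Replacing $w$ by $\theta w$ in Eq.~(\ref{eq:s0}) shows that $\sigma_0$ grows at least as $1/\theta$. Hence $\nu_j=\sigma_0[1+O(\theta)]$ for every star, and the leading error is common to all of them.

The derivation of Eq.~(\ref{eq:main}) used only the linearity of $K$. It remains valid if the variation of the solar light deflection with $\vec x$ is added to $K$.

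\subsection{Circular orbit}

The setting of \citet{T02} can be solved exactly. Take a circular orbit covered uniformly for whole revolutions, with known attitude, positions and proper motions. Let the radial and longitudinal errors be constant in the rotating frame:
\[
\vec x=\rho\,\vec r+\lambda\,\vec r_\perp,\qquad\vec r_\perp=\dot{\vec r}/n .
\]
We take $\rho$ and $\lambda$ to be independent, with standard deviations $\sigma_\rho=\sigma_r/r$ and $\sigma_\lambda$. Put $\beta=n\times(1~{\rm au})/c$, which is $20.5''$ for a one-year orbit. Equation~(\ref{eq:lin}) becomes
\begin{equation}
\vec y_i=-(q_i+\varpi_i\rho+\beta\lambda)\,P_i\vec r+(\beta\rho-\varpi_i\lambda)\,P_i\vec r_\perp .
\label{eq:circ}
\end{equation}
Over whole revolutions, $P_i\vec r$ and $P_i\vec r_\perp$ are orthogonal and have equal norms. The two amplitudes are thus measured independently, each with error $\sigma_i$. The first is absorbed by $q_i$, and the second constrains $\rho$ and $\lambda$. With $G_k=\sum_i\varpi_i^k/\sigma_i^2$, we obtain for any catalog
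\begin{equation}
{\rm cov}(q_j,q_k)=\sigma_j^2\delta_{jk}+(\varpi_j,\ \beta)\,F^{-1}\begin{pmatrix}\varpi_k\\ \beta\end{pmatrix},\qquad
F=\begin{pmatrix}\sigma_\rho^{-2}+\beta^2G_0&-\beta G_1\\ -\beta G_1&\sigma_\lambda^{-2}+G_2\end{pmatrix}.
\label{eq:cov}
\end{equation}
Setting $\rho=0$ in the supremum~(\ref{eq:exact}) gives a lower bound, and discarding the sky's contribution to $F$ gives an upper bound:
\begin{equation}
\frac{\beta^2}{\sigma_\lambda^{-2}+G_2}\ \le\ \nu_j^2\ \le\ \varpi_j^2\sigma_\rho^2+\beta^2\sigma_\lambda^2 .
\label{eq:bounds}
\end{equation}
Further unknowns can only increase the total variance.

The upper bound shows how Eq.~(\ref{eq:old}) must be changed. Its longitudinal term $\varpi_j\sigma_\lambda$ is in quadrature with the parallactic motion, so it does not enter the fitted parallax. Its place is taken by $\beta\sigma_\lambda$, which is independent of distance.

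With no navigation at all, Eq.~(\ref{eq:cov}) gives
\begin{equation}
\nu_j^2=\frac{\beta^2}{S^2}\,\frac1{G_0}\sum_i\frac{(1+\varpi_i\varpi_j/\beta^2)^2}{\sigma_i^2},\qquad\quad
S^2=\sum_i\frac{(\varpi_i-\bar\varpi)^2}{\sigma_i^2},
\label{eq:S}
\end{equation}
where $\bar\varpi=G_1/G_0$. For real stars and a one-year orbit, $\varpi_i\varpi_j/\beta^2<0.002$. Thus $\nu_j$ equals $\beta/S$ to within $0.2\%$.

\subsection{Elliptic orbit without navigation}

We finally evaluate Eq.~(\ref{eq:s0}) with all unknowns free, including the attitude and an arbitrary $\vec x$ with square-integrable velocity. Let ${\cal N}=0$ and $\|y\|^2=\sum_ig_i\int|\vec y_i|^2dt$, with weights $g_i>0$. The record covers $M$ revolutions of an ellipse with $0\le e<1$.

We model the catalog as a union of groups, whose directions include a regular quadruple. The stars of a group share a direction and are not all at one distance. Each group has the same $g$-weighted mean parallax $\bar\varpi$.

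Split $-KX$ into $\bar\varpi P_i\vec X$ and $(\varpi_i-\bar\varpi)P_i\vec X$. The first part is a velocity signal, so $Q$ removes it. In the second, replace $P_i\vec X$ by its residual $(P_i\vec X)^\perp$ after fitting a position, a proper motion and a parallax. The result is orthogonal to the signals of the stellar parameters. It is also orthogonal to the attitude and velocity signals, since these are the same for all stars of a group. Therefore
\begin{equation}
{\cal A}(X)=\sum_ig_i(\varpi_i-\bar\varpi)^2\int_0^T\big|(P_i\vec X)^\perp\big|^2dt .
\label{eq:A}
\end{equation}

Let $\vec r_1$ be $\vec r$ minus its time average, and let $\vec R_1$ be the primitive of $\vec r_1$ with zero average. For $\kappa=1$, $\vec X$ is $c\vec R_1$ plus a quadratic. Periodicity gives
\[
\int_0^TP_i\vec R_1\cdot P_i\vec r_1\,dt=\tfrac12\big[\,|P_i\vec R_1|^2\big]_0^T=0 .
\]

The constants in (\ref{eq:const}) are finite here. If Eq.~(\ref{eq:A}) vanishes, analyticity extends $(P_i\vec X)^\perp=0$ to all $t$. The $t^2$ term of $\vec X$ must then vanish, and the orthogonality above gives $\kappa=0$, so $\vec X$ is affine. Also, the velocity signal modulo attitude is bounded below at each instant, and the stellar parameters are finite in number. So $D$ has closed range, and its kernel is ${\cal X}$ by Result~1.

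Integration by parts shows that the correlation coefficient of a zero-mean periodic function with any quadratic is $O(1/M)$. The fit in Eq.~(\ref{eq:A}) and the minimization in Eq.~(\ref{eq:s0}) therefore remove only a fraction $O(M^{-2})$:
\begin{equation}
\sigma_0^{-2}=c^2\sum_ig_i(\varpi_i-\bar\varpi)^2\int_0^T|P_i\vec R_1|^2dt\ \big[1-O(M^{-2})\big].
\label{eq:long}
\end{equation}
In terms of the eccentric anomaly, the components of $\vec R_1$ in the orbital plane are
\[
\vec R_1=\frac an\Big(\big(1-\tfrac{e^2}2\big)\sin E-\tfrac e4\sin2E,\ \ \sqrt{1-e^2}\,\big(\tfrac e4\cos2E-\cos E-\tfrac e2\big)\Big).
\]
Averaging with the weight $1-e\cos E$, we find
\[
\langle|\vec R_1|^2\rangle=\frac{a^2}{n^2}\Big(1-\frac{15}{16}e^2+\frac5{32}e^4\Big),\qquad\quad
\langle|\vec r_1|^2\rangle=a^2\Big(1-\frac34e^2\Big).
\]
Define $S$ as in Eq.~(\ref{eq:S}), with $\sigma_i^{-2}$ replaced by the single-star information $g_i\int|P_i\vec r_1|^2dt$.

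\medskip\noindent{\bf Result 5.} {\it For such a catalog, suppose that $e=0$, or that $\sum_ig_i(\varpi_i-\bar\varpi)^2P_i$ is a multiple of the unit matrix. Then the zero-point error without navigation is}
\begin{equation}
\sigma_0=\frac{\beta}{S}\left[\frac{1-\frac34e^2}{1-\frac{15}{16}e^2+\frac5{32}e^4}\right]^{1/2}\big[1+O(M^{-2})\big].
\label{eq:final}
\end{equation}

The factor containing $e$ lies between 1 and 1.08. If the group means differ, or if $K$ includes the light deflection, then $KX$ gains only terms common to each group. The residual used in Eq.~(\ref{eq:A}), formed with each group's own mean, is orthogonal to these terms. Equation~(\ref{eq:A}) is then a lower bound on ${\cal A}$, and Eq.~(\ref{eq:long}) gives an upper bound on $\sigma_0$.

\section{Results and conclusions}

The leading effect of navigation errors on parallaxes is a shift of their common zero point. Its size, Eq.~(\ref{eq:s0}), depends on how well the tracking and the sky constrain the time integral of the orbit, modulo quadratics. On a circular orbit this mode is a displacement along the track.

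For SIM, an along-track error of 20~km means $\sigma_\lambda=1.34\times10^{-7}$. The associated velocity error is $n\times20~{\rm km}=4.0$~mm/s, so both tolerances of \citet{T02} are met. As an illustration, take 250 stars at 10~pc and 2000 stars at 1~kpc, each with $\sigma_i=4~\mu$as. Then $G_2=1.6\times10^{11}$, far below $\sigma_\lambda^{-2}=5.6\times10^{13}$. With $\sigma_\rho=\sigma_\lambda$, both sides of (\ref{eq:bounds}) give
\begin{equation}
\nu_j=2.7~\mu{\rm as}.
\end{equation}
This exceeds the longitudinal term of Eq.~(\ref{eq:old}) by the factor $20.5\,({\cal D}/{\rm pc})$. It does not average down over stars, and no unbiased reduction of these data can lower it.

These tolerances alone therefore do not make navigation negligible for a $4~\mu$as mission. A persistent along-track error costs $1~\mu$as per 7.3~km. For Gaia, an offset at the level of its 150~m position requirement \citep{K18} would cost $0.02~\mu$as. A bias of $20~\mu$as would need about 150~km. This agrees with the conclusion of \citet{MB26} that aberration does not explain the Gaia parallax bias.

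The error does not grow without limit as the navigation gets worse. The zero-point degeneracy of \citet{BK08} disappears when the stars lie at different distances, because the implied position error displaces near and distant stars unequally. The error levels off near $\beta/S$, the aberration constant divided by the signal-to-noise ratio of the spread in parallax. For the catalog above, Eq.~(\ref{eq:S}) gives $56~\mu$as with no tracking at all. That is less than $0.1\%$ of the parallaxes of the nearby stars, though far from the SIM goal. To reach $4~\mu$as from the stars alone would require $S\approx5\times10^6$.

These conclusions refer to the first-order model~(\ref{eq:model}), and the variances to its linearization. Quasars, whose parallaxes are known in advance, fix the zero point independently and were not used. Instrumental degeneracies, such as that with the basic angle \citep{B17}, are a separate problem. The number four in Result~2 is the least possible. For an exactly circular orbit we have shown only that the least number lies between four and twelve.

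\end{document}
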